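\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf P}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbf C}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\Gaps}{Gaps}

\title{Gaps in the genera of curves on a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the integers which do not occur as the geometric genus of a curve on a very general hypersurface of degree $d$ and fixed dimension at least two. We show that the largest of them is asymptotic to $d^{5/2}/2$ and that their number is asymptotic to $d^{5/2}/3$. This solves the asymptotic form of a problem of Ciliberto, Flamini and Zaidenberg.
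\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

All varieties are defined over $\C$. For a hypersurface $X\subset\P^r$ with $r\geq3$, let $\Gaps(X)$ be the set of integers $g\geq0$ such that $X$ contains no integral curve of geometric genus $g$. The purpose of this paper is to find how large this set is, and where it ends, when $X$ is very general of large degree. Our construction of curves rests on the following fact: {\sl a point of multiplicity $m$ lowers the genus of a curve by $\binom m2$, and on a surface of degree $d$ in $\P^3$, forms of degree $m$ suffice to create such a point at all $d$ intersections with a line.}

Together with known genus bounds, this leads to our main result.

\begin{theorem}
\label{theorem:main}
Fix $r\geq3$, and let $X\subset\P^r$ be a very general hypersurface of degree $d$. Then, as $d\to\infty$,
\[
\max\Gaps(X)=\tfrac12d^{5/2}+O(d^{9/4}),\qquad
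\#\Gaps(X)=\tfrac13d^{5/2}+O(d^{9/4}).
\]
The two upper bounds hold for every smooth hypersurface of degree $d$ and dimension at least two, with absolute implied constants.
\end{theorem}

The problem of determining $\Gaps(X)$ for a very general surface in $\P^3$ was posed by Ciliberto, Flamini and Zaidenberg \cite{CFZ}. The first interval of gaps had been found by Xu \cite{Xu}: for $d\geq5$ it is $[0,\frac12d(d-3)-3]$. In \cite{CFZ} it is shown that for $d\geq6$ the next one is $[\frac12(d^2-3d+4),d^2-2d-9]$, and that $\Gaps(X)$ is finite. Finiteness is extended to other smooth varieties in \cite{CFZ2}.

The method of \cite{CFZ} bounds the last gap by $O(d^{8/3})$. Write
\begin{equation}
\label{eq:pn}
p(n)=1+\tfrac12nd(d+n-4)
\end{equation}
for the arithmetic genus of a member of $|\O_X(n)|$. For $n$ small compared with $d$, this system has dimension about $n^3/6$, and each node is expected to impose one condition on it. Consecutive values of $p(n)$ are about $d^2/2$ apart, so such nodal curves fill the intervening space only when $n$ reaches about $(3d^2)^{1/3}$. We lower the genus by every amount up to nearly $dn^2/2$, far beyond what this dimension count allows.

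\begin{theorem}
\label{theorem:existence}
Let $X\subset\P^3$ be a smooth surface of degree $d\geq3$. For $n\geq1$, set $w_n=64\bigl(\sqrt n+\sqrt{d/n}\bigr)$. Every integer $g$ with
\[
nd(d-4+w_n)\leq 2g-2\leq nd(d-4+n)
\]
is the geometric genus of an integral curve in $|\O_X(n)|$.
\end{theorem}

For comparison, every integral member of $|\O_X(n)|$ on a very general surface has $2g-2\geq nd(d-5)$ \cite{Clemens,Ein,Xu}. The idea of obtaining unexpectedly singular curves by intersecting $X$ with a singular surface appears in work of Chiantini and Ciliberto on Severi varieties \cite{CC}. What matters here is that no value of the genus is skipped.

To exhibit gaps when $r\geq4$, we need a substitute for the Noether--Lefschetz theorem. In connection with conjectures of Griffiths and Harris \cite{GH}, Wu \cite{Wu} and Chen and Yang \cite{CY} showed that curves of sufficiently small degree on a very general hypersurface are cut out by surfaces. We need this for degrees up to about $d^{3/2}$, and we include a proof in Section~\ref{sec:small}.

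\section{Curves with multiple points along lines}
\label{sec:existence}

In this section we prove Theorem~\ref{theorem:existence}. Throughout, $X\subset\P^3$ is a smooth surface of degree $d\geq3$. Multiple points along lines will lower the genus by a prescribed multiple of $d$, and fewer than $d$ additional double points will supply the remainder. We first reduce the problem to one about ideals.

\begin{definition}
\label{definition:generated}
An ideal sheaf $\J$ on $\P^3$ or on $X$ is {\sl generated in degree $k$} if $\J(k)$ is globally generated.
\end{definition}

This property persists when $k$ is increased, and it passes from $\J\subset\O_{\P^3}$ to $\J\cdot\O_X$. If $\J$ and $\J'$ are generated in degrees $k$ and $k'$, then $\J\J'$ is generated in degree $k+k'$.

\begin{lemma}
\label{lemma:bertini}
Let $x_1,\dots,x_q\in X$ be distinct points, and let $m_1,\dots,m_q$ be positive integers. If $\prod_i\mathfrak m_{x_i}^{m_i}\subset\O_X$ is generated in degree $n-1$, then $|\O_X(n)|$ contains an integral curve of geometric genus
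\[
p(n)-\sum_i\binom{m_i}2.
\]
\end{lemma}

\begin{proof}
Blow up the points $x_i$. Let $E_i$ be the exceptional curves, let $E=\sum m_iE_i$, and let $H$ be the pullback of the hyperplane class. By hypothesis, $(n-1)H-E$ is base point free. Hence $nH-E$ is base point free, and $(nH-E)^2\geq H^2>0$. By Bertini's theorems, a general curve $\widetilde C\in|nH-E|$ is smooth and irreducible. As $\widetilde C\cdot H>0$, it maps birationally onto a member of $|\O_X(n)|$. Adjunction gives
\[
2g(\widetilde C)-2=nd(n+d-4)-\sum_i m_i(m_i-1).\qedhere
\]
\end{proof}

\subsection{Placing the double points}
\label{sec:doublepoints}

The additional double points must be imposed at a small cost in degree. When a line $L$ already carries a large multiplicity, we can save by distributing them among planes through $L$.

\begin{lemma}
\label{lemma:points}
Let $L$ be a line meeting $X$ transversally. Let $\mu\geq0$ and $1\leq k\leq d$ be integers, and let $\delta$ be an integer with
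\[
0\leq\delta\leq\max\left\{\binom{k+2}3,\ (\mu+1)\binom{k+1}2\right\}.
\]
Then there is a set $P\subset X\setminus L$ of $\delta$ points such that $\I_L^\mu\I_P\subset\O_{\P^3}$ is generated in degree $\mu+k$.
\end{lemma}

\begin{proof}
If a finite set in $\P^3$ imposes independent conditions on forms of degree $k-1$, then its ideal sheaf is $k$-regular, and so is generated in degree $k$ by Mumford's theorem \cite[Section 1.8]{Lazarsfeld}.

Suppose first that $\delta\leq\binom{k+2}3$. No nonzero form of degree $k-1$ vanishes on $X$, so a general set $P$ of $\delta$ points of $X$ imposes independent conditions on these forms. Then $\I_P$ is generated in degree $k$. Since $\I_L$ is generated in degree $1$, the claim follows.

Now suppose that $\delta\leq(\mu+1)\binom{k+1}2$. Choose distinct planes $\Pi_0,\dots,\Pi_\mu$ containing $L$, with equations $\ell_0,\dots,\ell_\mu$. Each plane curve $X\cap\Pi_i$ is reduced, since it meets $L$ in $d$ distinct points. Thus no nonzero form of degree $k-1$ on $\Pi_i$ vanishes on it. Choosing points one at a time, we find sets
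\[
P_i\subset(X\cap\Pi_i)\setminus L,\qquad \#P_i\leq\binom{k+1}2,\qquad\sum_i\#P_i=\delta,
\]
each imposing independent conditions on forms of degree $k-1$. Put $P=\bigcup P_i$ and $h_i=\prod_{j\neq i}\ell_j$. The ideal sheaf
\[
\J=\sum_{i=0}^{\mu}h_i\,\I_{P_i}
\]
is generated in degree $\mu+k$. We check that $\J=\I_L^\mu\I_P$ at every point $x\in\P^3$.

If $x\in L$, all the $\I_{P_i}$ are trivial at $x$. The $h_i$ form a basis for the forms of degree $\mu$ in two linear equations of $L$, so they generate $\I_L^\mu$. If $x\notin L$, choose $i$ such that $x\notin\Pi_j$ for all $j\neq i$. At $x$, the form $h_i$ is a unit and $\I_P=\I_{P_i}$, while every other $h_j$ is divisible by $\ell_i\in\I_{P_i}$. Hence $\J=\I_P$ at $x$.
\end{proof}

With these two lemmas we can construct the curves.

\begin{proof}[Proof of Theorem~\ref{theorem:existence}]
Write $w=w_n$. The hypothesis on $g$ forces $n\geq w$, and therefore
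\begin{equation}
\label{eq:nlarge}
\sqrt n\leq n/64,\qquad d^{1/3}\leq n/16.
\end{equation}
Write $p(n)-g=dj+\delta$ with $j\geq0$ and $0\leq\delta<d$. The lower bound on $g$ gives
\[
2j\leq n(n-w)\leq(n-w/2)^2.
\]
Decompose
\[
j=\binom m2+\binom{m'}2+j',\qquad m,m'\geq1,\quad j'\geq0,
\]
taking first $m$ and then $m'$ as large as possible. Then $(m-1)^2\leq2j$, $\binom{m'}2<m$, and $j'<m'$. It follows that
\begin{equation}
\label{eq:mbounds}
m\leq n-w/2+1\leq n,\qquad m'+2j'\leq3m'-2\leq1+3\sqrt{2m}.
\end{equation}

Set
\[
\mu=\lfloor m/2\rfloor,\qquad
k=\min\left\{\bigl\lceil(6d)^{1/3}\bigr\rceil,\ \bigl\lceil2\sqrt{d/m}\,\bigr\rceil\right\}.
\]
We have $1\leq k\leq d$, and at least one of $k^3/6$ and $mk^2/4$ is at least $d$. So Lemma~\ref{lemma:points} applies to a general line $L$, and provides a set $P$ of $\delta$ points. Choose further general lines $L',L_1,\dots,L_{j'}$. All of our lines are then transverse to $X$, pairwise disjoint, and disjoint from $P$. The ideal sheaf
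\[
\J=(\I_L^\mu\I_P)^2\cdot\I_L^{m-2\mu}\cdot\I_{L'}^{m'}\cdot\prod_{i=1}^{j'}\I_{L_i}^2
\]
is generated in degree $N=m+2k+m'+2j'$.

We claim that $N+1\leq n$. By \eqref{eq:mbounds},
\[
N+1\leq m+2k+3\sqrt{2m}+2.
\]
If $m\geq n/2$, then $2k\leq6\sqrt{d/n}+2$, and \eqref{eq:mbounds} gives
\[
N+1\leq n-w/2+6\sqrt{d/n}+10\sqrt n\leq n.
\]
If $m<n/2$, we use instead $2k\leq4d^{1/3}+2$, and \eqref{eq:nlarge} gives
\[
N+1\leq n/2+4d^{1/3}+7\sqrt n\leq\left(\tfrac12+\tfrac14+\tfrac7{64}\right)n\leq n.
\]

Thus $\J\cdot\O_X$ is generated in degree $n-1$. By transversality, it is a product of powers of maximal ideals. The exponent is $m$ at the $d$ points of $X\cap L$, it is $m'$ at the $d$ points of $X\cap L'$, and it is $2$ at the remaining $dj'+\delta$ points. Lemma~\ref{lemma:bertini} produces an integral curve in $|\O_X(n)|$ of geometric genus
\[
p(n)-d\binom m2-d\binom{m'}2-dj'-\delta=g.\qedhere
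\]
\end{proof}

\section{Curves of small degree}
\label{sec:small}

We turn to obstructions. The outcome of this section is Corollary~\ref{corollary:intervals}, which confines the small genera on a very general hypersurface to explicit intervals. For surfaces it follows at once from the Noether--Lefschetz theorem and Theorem~\ref{theorem:Clemens} below. In higher dimensions we project the curve to $\P^3$, find a surface of small degree containing the image, and lift that surface back to $\P^r$.

\subsection{Preliminaries on genus bounds}
\label{sec:genusbounds}

We use one lower bound and one upper bound.

\begin{theorem}[Clemens \cite{Clemens}, Ein \cite{Ein}; see also \cite{Voisin}]
\label{theorem:Clemens}
Let $X\subset\P^r$, $r\geq3$, be a very general hypersurface of degree $d\geq2r$. An integral curve on $X$ of degree $e$ and geometric genus $g$ satisfies
\[
2g-2\geq(d-2r+1)e.
\]
\end{theorem}

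\begin{theorem}[Halphen's bound \cite{GP,Harris}; see also \cite{MS}]
\label{theorem:Halphen}
Let $t\geq1$, and let $C\subset\P^3$ be an integral curve of degree $e>t(t-1)$ which lies on no surface of degree less than $t$. Then
\[
2p_a(C)-2\leq e\left(\frac et+t-4\right).
\]
\end{theorem}

A general linear projection to $\P^3$ is defined at every point of a given integral curve in $\P^r$, and maps it birationally onto its image. It therefore preserves the degree and the geometric genus.

\subsection{Lifting a surface from a general projection}
\label{sec:lifting}

\begin{definition}
\label{definition:s}
For an integral curve $C\subset\P^r$, let $s(C)$ be the least degree of a surface containing the general projection of $C$ to $\P^3$.
\end{definition}

The next statement is an analogue for projections of Laudal's lifting theorem for plane sections \cite{Laudal}.

\begin{proposition}
\label{proposition:lifting}
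Let $C\subset\P^r$ be an integral curve of degree $e$, and let $s=s(C)$. If $e\geq3s^2$, then $C$ lies on an integral surface of degree $s$ in $\P^r$.
\end{proposition}

\begin{proof}
A surface of degree $s$ containing a general projection of $C$ is integral, by minimality of $s$. It is unique, since $e>s^2$. Choose coordinates so that $(x_0:x_1:x_2:x_3)$ is such a projection, and so that the corresponding surface avoids $(0:0:0:1)$. Write $y=(x_0,x_1,x_2)$ and $z=(z_3,\dots,z_r)=(x_3,\dots,x_r)$. For $u=(u_3,\dots,u_r)$, consider the projection
\[
\pi_u(y:z)=(y:u\cdot z).
\]
For $u$ in a dense open set $U\subset\C^{r-2}$, stable under nonzero scalars, $\pi_u(C)$ has degree $e$ and lies on a unique surface $S_u$ of degree $s$, which is integral and avoids $(0:0:0:1)$. Let $\Phi(u;y,t)$ be the equation of $S_u$ which is monic in the last coordinate $t$. Its coefficients are the unique solution of a linear system depending polynomially on $u$, so they are regular functions on $U$. Uniqueness also gives
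\begin{equation}
\label{eq:homogeneous}
\Phi(\lambda u;y,\lambda t)=\lambda^s\Phi(u;y,t)\qquad(\lambda\in\C^*).
\end{equation}

We first show that the roots of $\Phi$ in $t$ are linear in $u$. Let subscripts $i,j,t$ denote derivatives with respect to $u_i,u_j,t$. For a fixed point $(y:z)\in C$, we have $\Phi(u;y,u\cdot z)=0$ for all $u\in U$. Differentiating once and twice gives, at $t=u\cdot z$,
\[
\Phi_i+z_i\Phi_t=0,\qquad
\Phi_{ij}+z_i\Phi_{jt}+z_j\Phi_{it}+z_iz_j\Phi_{tt}=0.
\]
Eliminating $z_i$ and $z_j$, we see that
\[
R_{ij}=\Phi_{ij}\Phi_t^2-(\Phi_i\Phi_{jt}+\Phi_j\Phi_{it})\Phi_t+\Phi_i\Phi_j\Phi_{tt}
\]
vanishes on $\pi_u(C)$. For fixed $u$, this is a form of degree $3s-2$ in $(y,t)$. Since $e>s(3s-2)$, B\'ezout's theorem shows that it vanishes on all of $S_u$.

Choose $(u^\circ,y^\circ)\in U\times(\C^3\setminus\{0\})$ at which $\Phi$ has $s$ distinct roots in $t$. On a small product of balls about this point, the roots are holomorphic functions $t_1(u,y),\dots,t_s(u,y)$. Implicit differentiation gives
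\[
\frac{\partial^2t_\alpha}{\partial u_i\,\partial u_j}
=-\left.\frac{R_{ij}}{\Phi_t^3}\right|_{t=t_\alpha}=0.
\]
By \eqref{eq:homogeneous}, $t_\alpha(\lambda u,y)=\lambda t_\alpha(u,y)$ for $\lambda$ near $1$. Hence $t_\alpha=u\cdot\zeta_\alpha(y)$ for holomorphic functions $\zeta_\alpha$ with pairwise distinct values in $\C^{r-2}$, and on this neighborhood
\begin{equation}
\label{eq:factor}
\Phi(u;y,u\cdot z)=\prod_{\alpha=1}^s\bigl(u\cdot(z-\zeta_\alpha(y))\bigr).
\end{equation}

Let $Z\subset\P^r$ be the common zero set of the forms $\Phi(u;y,u\cdot z)$, $u\in U$. As $\Phi(u;0,t)=t^s$, the set $Z$ avoids the linear space $y=0$. So $y$ defines a finite morphism $Z\to\P^2$. By \eqref{eq:factor}, its fiber over a point $y$ near $y^\circ$ consists exactly of the $s$ points $(y:\zeta_\alpha(y))$. The union $S$ of the two-dimensional components of $Z$ is therefore a surface of degree $s$. For every $u\in U$, the map $\pi_u$ is finite on $S$, and sends each component of $S$ onto $S_u$. Since $\pi_{u^\circ}$ separates the $s$ points just described, $S$ is irreducible.

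It remains to see that $C\subset S$. Let $c=(y:z)\in C$. For each $u\in U$ we have $\pi_u(c)\in S_u=\pi_u(S)$, so there is a point $(y:z')\in S$ with $u\cdot(z-z')=0$. There are only finitely many possible $z'$. Taking $u$ general, we conclude that one of them equals $z$.
\end{proof}

We now apply this to curves on a very general hypersurface.

\begin{theorem}
\label{theorem:small}
Let $X\subset\P^r$, $r\geq3$, be a very general hypersurface of degree $d\geq6r$, and put $D=d-2r+5$. Let $C\subset X$ be an integral curve of degree $e\leq\frac3{16}D^2$, and let $s=s(C)$. Then $C=S\cdot X$ as cycles, for an integral surface $S$ of degree $s$. In particular $e=sd$, and the geometric genus of $C$ is at most $p(s)$.
\end{theorem}

\begin{proof}
Note that $\frac23d<D<d$. Comparing Theorem~\ref{theorem:Clemens} with Theorem~\ref{theorem:Halphen}, applied to a general projection of $C$, we obtain
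\begin{equation}
\label{eq:compare}
D\leq\frac et+t\qquad\text{whenever $1\leq t\leq s$ and $e>t(t-1)$.}
\end{equation}
Let $t$ be the positive integer with $t(t-1)<e\leq t(t+1)$. Then $|t-\sqrt e|<\frac12$, so
\[
\frac et+t=2\sqrt e+\frac{(t-\sqrt e)^2}t<\frac{\sqrt3}2D+\frac14<D.
\]
By \eqref{eq:compare}, $s\leq t-1<\sqrt e<D/2$. We may thus use $s$ in place of $t$ in \eqref{eq:compare}, which gives $s(D-s)\leq e\leq\frac3{16}D^2$. Since $x(D-x)$ increases on $[0,D/2]$, it follows that
\begin{equation}
\label{eq:sbounds}
s\leq\frac D4<\frac d2,\qquad e\geq\frac34sD>\frac{sd}2.
\end{equation}
These inequalities also give $e\geq3s^2$, so by Proposition~\ref{proposition:lifting} the curve $C$ lies on an integral surface $S$ of degree $s$. Everything said so far applies equally to any integral curve on $X$ of degree at most $e$.

The surface $S$ is not contained in $X$. Otherwise its general hyperplane section would be an integral curve on $X$ of degree $s\leq e$, and \eqref{eq:sbounds} for that curve would give $s>d/2$. Hence $S\cdot X$ is an effective cycle of degree $sd<2e$, in which $C$ appears with multiplicity one.

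Suppose that this cycle has another component $C'$, of degree $e'$. Then $e'<sd/2<e$. So $C'$ lies on an integral surface $S'$ of some degree $s'$ with $e'>s'd/2$. In particular $s'<s$, and $S'\neq S$. But then $C'$ is a component of $S\cap S'$, and B\'ezout's inequality gives $e'\leq ss'<s'd/2$, a contradiction.

Thus $C=S\cdot X$ and $e=sd$. Theorem~\ref{theorem:Halphen} with $t=s$ now gives the bound on the genus.
\end{proof}

\begin{corollary}
\label{corollary:intervals}
With $X$ and $D$ as in Theorem~\ref{theorem:small}, set
\[
q(s)=1+\tfrac12sd(d-2r+1).
\]
If an integral curve on $X$ has geometric genus $g$ with $2g-2\leq\frac3{16}D^2(D-4)$, then $q(s)\leq g\leq p(s)$ for some integer $s\geq1$.
\end{corollary}

\begin{proof}
Since $d-2r+1=D-4$, Theorem~\ref{theorem:Clemens} bounds the degree of the curve by $\frac3{16}D^2$. By Theorem~\ref{theorem:small}, the degree is $sd$ and $g\leq p(s)$. A second use of Theorem~\ref{theorem:Clemens} gives $g\geq q(s)$.
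\end{proof}

\section{Counting the gaps}
\label{sec:counting}

The blocks
\[
B_n=\{g\in\mathbf Z: p(n)<g\leq p(n+1)\},\qquad n\geq0,
\]
partition the integers greater than $1$, and $B_n$ has $\frac12d(d+2n-3)$ elements. We count the gaps block by block. For $n\leq\sqrt d$, the proportion of gaps in $B_n$ turns out to be $1-n^2/d+o(1)$.

\begin{theorem}
\label{theorem:blocks}
Let $X\subset\P^r$, $r\geq3$, be a smooth hypersurface of degree $d\geq4$, and let $n_0=\lceil(d^{1/4}+400)^2\rceil$.
\begin{enumerate}
\item If $n\geq n_0$, then $B_n$ contains no gaps. If $n<n_0$, then
\[
\#(B_n\cap\Gaps(X))\leq\tfrac12d\max\{d-n^2,0\}+O(d^{7/4}),
\]
with an absolute implied constant.
\item If $X$ is very general, $d$ is sufficiently large in terms of $r$, and $0\leq n\leq\sqrt d$, then every integer $g$ with
\[
0<g-p(n)<\tfrac12d\bigl(d-2r+1-n(n+2r-5)\bigr)
\]
belongs to $B_n\cap\Gaps(X)$.
\end{enumerate}
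\end{theorem}

\begin{proof}
For (1), the intersection of $X$ with a general $\P^3$ is a smooth surface of degree $d$. Apply Theorem~\ref{theorem:existence} to it, with $n+1$ in place of $n$. A gap $g\in B_n$ must satisfy $2g-2<(n+1)d(d-4+w_{n+1})$, that is,
\begin{equation}
\label{eq:upper}
0<g-p(n)<\tfrac12d\bigl(d-4-n^2+(n+1)w_{n+1}\bigr).
\end{equation}
Here
\[
(n+1)w_{n+1}=64\left((n+1)^{3/2}+\sqrt{d(n+1)}\right).
\]
For $n<n_0$ this is $O(d^{3/4})$, which gives the stated bound. For $n\geq n_0$ it is at most $128(2n)^{3/2}\leq400n^{3/2}$. In this range we also have $\sqrt n(\sqrt n-400)\geq\sqrt d$, and so
\[
n^2-d\geq n(n-\sqrt d)\geq400n^{3/2}.
\]
The right side of \eqref{eq:upper} is then negative, and $B_n$ contains no gaps.

For (2), the condition on $g$ says that $p(n)<g<q(n+1)$. As $q(n+1)\leq p(n+1)$, we have $g\in B_n$, and $g=O(d^{5/2})$. For large $d$, therefore, $g$ is in the range of Corollary~\ref{corollary:intervals}. But $g>p(s)$ for $s\leq n$, and $g<q(s)$ for $s\geq n+1$. Hence $g$ is a gap.
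\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We have
\begin{equation}
\label{eq:sum}
\sum_{0\leq n\leq\sqrt d}\tfrac12d(d-n^2)=\tfrac13d^{5/2}+O(d^2).
\end{equation}
Since $n_0=\sqrt d+O(d^{1/4})$, Theorem~\ref{theorem:blocks}(1) shows that on any smooth $X$ every gap is at most
\[
p(n_0)=\tfrac12d^{5/2}+O(d^{9/4}),
\]
and that the number of gaps is at most $\frac13d^{5/2}+O(d^{9/4})$. The implied constants are absolute.

Now let $X$ be very general, with $r$ fixed and $d$ large. For $0\leq n\leq\sqrt d$, Theorem~\ref{theorem:blocks}(2) provides at least $\frac12d(d-n^2)-O(d^{3/2})$ gaps in $B_n$. By \eqref{eq:sum},
\[
\#\Gaps(X)\geq\tfrac13d^{5/2}-O(d^2).
\]
Finally, take $n=\lfloor\sqrt d\rfloor-r$. Then
\[
n(n+2r-5)+2r-1=(n+r)^2-5n-(r-1)^2\leq d-4,
\]
so $p(n)+1$ is a gap by Theorem~\ref{theorem:blocks}(2). As $p(n)=\frac12d^{5/2}+O(d^2)$, this gives the remaining inequality.
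\end{proof}

\begin{remark}
Theorem~\ref{theorem:blocks} decides, for all but $O(d^{9/4})$ integers $g$, whether $g$ is a gap of a very general hypersurface. We do not determine $\Gaps(X)$ exactly, and we do not know whether the error term in Theorem~\ref{theorem:main} is sharp. The lower bounds above have error $O(d^2)$. The larger error in the upper bounds comes from the degree spent on the auxiliary lines and on the double points of Lemma~\ref{lemma:points}.
\end{remark}

\begin{thebibliography}{10}

\bibitem{CY}
Nathan Chen and David Yang.
\newblock Subvarieties of low degree on general hypersurfaces.
\newblock Preprint, 2025.

\bibitem{CC}
Luca Chiantini and Ciro Ciliberto.
\newblock On the {S}everi varieties of surfaces in {$\mathbf P^3$}.
\newblock {\em J. Algebraic Geom.}, 8:67--83, 1999.

\bibitem{CFZ}
Ciro Ciliberto, Flaminio Flamini, and Mikhail Zaidenberg.
\newblock Genera of curves on a very general surface in {$\mathbf P^3$}.
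\newblock {\em Int. Math. Res. Not. IMRN}, (22):12177--12205, 2015.

\bibitem{CFZ2}
Ciro Ciliberto, Flaminio Flamini, and Mikhail Zaidenberg.
\newblock Gaps for geometric genera.
\newblock {\em Arch. Math. (Basel)}, 106:531--541, 2016.

\bibitem{Clemens}
Herbert Clemens.
\newblock Curves on generic hypersurfaces.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 19:629--636, 1986.

\bibitem{Ein}
Lawrence Ein.
\newblock Subvarieties of generic complete intersections.
\newblock {\em Invent. Math.}, 94:163--169, 1988.

\bibitem{GH}
Phillip Griffiths and Joe Harris.
\newblock On the {N}oether--{L}efschetz theorem and some remarks on codimension-two cycles.
\newblock {\em Math. Ann.}, 271:31--51, 1985.

\bibitem{GP}
Laurent Gruson and Christian Peskine.
\newblock Genre des courbes de l'espace projectif.
\newblock In {\em Algebraic geometry (Troms{\o}, 1977)}, volume 687 of {\em Lecture Notes in Math.}, pages 31--59. Springer, 1978.

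\bibitem{Harris}
Joe Harris.
\newblock The genus of space curves.
\newblock {\em Math. Ann.}, 249:191--204, 1980.

\bibitem{Laudal}
Olav~Arnfinn Laudal.
\newblock A generalized trisecant lemma.
\newblock In {\em Algebraic geometry (Troms{\o}, 1977)}, volume 687 of {\em Lecture Notes in Math.}, pages 112--149. Springer, 1978.

\bibitem{Lazarsfeld}
Robert Lazarsfeld.
\newblock {\em Positivity in algebraic geometry. {I}}.
\newblock Springer, Berlin, 2004.

\bibitem{MS}
Emanuele Macr\`{\i} and Benjamin Schmidt.
\newblock Derived categories and the genus of space curves.
\newblock {\em Algebr. Geom.}, 7:153--191, 2020.

\bibitem{Voisin}
Claire Voisin.
\newblock On a conjecture of {C}lemens on rational curves on hypersurfaces.
\newblock {\em J. Differential Geom.}, 44:200--213, 1996.
\newblock Correction, 49:601--611, 1998.

\bibitem{Wu}
Xian Wu.
\newblock On a conjecture of {G}riffiths--{H}arris generalizing the {N}oether--{L}efschetz theorem.
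\newblock {\em Duke Math. J.}, 60:465--472, 1990.

\bibitem{Xu}
Geng Xu.
\newblock Subvarieties of general hypersurfaces in projective space.
\newblock {\em J. Differential Geom.}, 39:139--172, 1994.

\end{thebibliography}

\end{document}
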